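\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\pdim}{\operatorname{pdim}}

\title[The Auslander-Gorenstein condition]{The Auslander-Gorenstein condition via the Auslander-Buchsbaum argument}
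\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kl\'asz proved that a monomial algebra is Auslander-Gorenstein exactly when its Auslander-Reiten map is well-defined and bijective. Kl\'asz, Kleinau, Marczinzik and Marquardt extended this to all finite-dimensional algebras. We give a short, self-contained proof of the general statement. The Auslander condition is checked for one simple module at a time, using the argument behind the Auslander-Buchsbaum formula. There is no induction on the $n$-Gorenstein property and no passage to the opposite algebra. The theorems of Auslander and of Auslander and Reiten on which the earlier proofs rely are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Auslander proposed to carry the Gorenstein property over to non-commutative rings by bounding the terms of the minimal injective resolution
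$$0\longrightarrow A_A\longrightarrow I^0\longrightarrow I^1\longrightarrow\ldots$$
of the regular module, see \cite[Section 3]{FGR75}. For a finite-dimensional algebra $A$, his condition reads $\pdim I^n\le n$ for all $n\ge0$. An algebra for which this holds and the resolution is finite is called \textcolor{blue}{Auslander-Gorenstein}. Examples range from self-injective algebras and higher Auslander algebras to incidence algebras of distributive lattices; \cite{KM25} is a survey.

Auslander and Reiten \cite[Proposition 5.4]{AR94} discovered that, over such an algebra, the minimal projective resolution of each indecomposable injective module $I$ ends in an indecomposable projective module $\psi_A(I)$. Moreover, every indecomposable projective arises in this way exactly once. Marczinzik conjectured that no other algebras behave like this \cite[Conjecture 1.2.4]{KM25}.

Two proofs are available. For monomial algebras, the conjecture is the main result of Kl\'asz \cite[Theorem 7.9]{K25}. That proof classifies the $2$-Gorenstein monomial algebras, cuts them into Nakayama algebras, treats these by a computation with intervals, and analyses low syzygies to remove the $2$-Gorenstein hypothesis.

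A much shorter proof, valid for all finite-dimensional algebras, was found by Kl\'asz, Kleinau, Marczinzik and Marquardt \cite[Section 2.2]{KKMM26}. They prove two statements about the resolutions of injective modules by a simultaneous induction on the degree, and arrive at the Auslander condition for $A^{op}$. They return to $A$ through Auslander's symmetry theorem \cite[Theorem 3.7]{FGR75} and the finiteness theorem \cite[Corollary 5.5]{AR94}. Both papers quote the converse implication from \cite{AR94}. The purpose of this note is to prove the full equivalence without this induction and without these three results.

\subsection{Main results}
We prove the following statement, which contains \cite[Theorem 7.9]{K25} as the monomial case. The statement is due to \cite{KKMM26}, and our contribution is the proof.

\begin{theorem*}[Theorem \ref{thm:main}]
A finite-dimensional algebra $A$ over a field is Auslander-Gorenstein if and only if $\psi_A$ is well-defined and bijective.
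\end{theorem*}

The idea is as follows. Let $S$ be a simple module, and let $g$ be minimal with $\Ext^g_A(S,A)\neq0$. An element in the socle of the left module $\Ext^g_A(S,A)$ singles out an indecomposable projective $P$, and it is killed by all radical maps from $P$ to projective modules. If the minimal projective resolution of a module $M$ ends with $P$ in degree $d$, dimension shifting therefore gives
$$\Ext_A^{g-d}(S,M)\neq0.$$
When $\psi_A$ is surjective, we may take $M$ to be indecomposable injective. This forces $d=g$ and $M\cong I(S)$. The resulting equality $\pdim I(S)=g$, for all $S$, gives the Auslander condition.

The dimension shift is the classical proof of the Auslander-Buchsbaum formula \cite{AB57}, see \cite[Theorem 19.1]{Mat86}. For injective $M$ and simple socle, its conclusion already appears as \cite[Lemma 2.3]{KKMM26}. There it is obtained from a dualised truncated resolution and serves a different implication, from Iyama's grade bijection to $\psi_A$. What we add is the observation that such a statement yields the Auslander condition directly and, for general $M$, also bounds $\idim A_A$. Further credits are given in Remark \ref{rmk:credit}.

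\subsection{Organisation of the paper}
Section \ref{sec:prelim} contains the definitions and the textbook facts that we use. The whole proof consists of the two lemmas of Section \ref{subsec:lemmas} and the argument of Section \ref{subsec:main}. Section \ref{subsec:cons} records some by-products.

\subsection{Notation}
Throughout, $k$ is an arbitrary field, $A$ is a finite-dimensional $k$-algebra, and $D=\Hom_k(-,k)$. Modules are finite-dimensional right modules unless we say otherwise. We write $I(S)$ for the injective envelope of a simple module $S$. We set $\Ext^n_A=0$ for $n<0$, so that long exact sequences are exact in every integer degree.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation related to resolutions}
The terms of the minimal projective and injective resolutions of a module $M$ are denoted by $P_n(M)$ and $I^n(M)$. The corresponding syzygies and cosyzygies are $\Omega^nM$ and $\Sigma^nM$, with $\Omega^0M=M=\Sigma^0M$. All of these commute with finite direct sums. If $M\neq0$ has finite projective dimension $d$, we call $P_d(M)=\Omega^dM$ the \textcolor{blue}{last term} of $M$.

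Minimality means that $\Omega^{n+1}M\subseteq\rad P_n(M)$ and that $\Sigma^nM$ is essential in $I^n(M)$. Hence, for a simple module $S$,
\begin{equation}\label{eq:minimal}
\Ext^n_A(M,S)\cong\Hom_A(P_n(M),S),\qquad \Ext^n_A(S,M)\cong\Hom_A(S,I^n(M)).
\end{equation}
Up to isomorphism, there are equally many simple, indecomposable projective and indecomposable injective modules, and this number is finite. We refer to \cite{ARS95} for these facts.

\subsection{Auslander-Gorenstein algebras}

\begin{definition}
The algebra $A$
\begin{enumerate}[\rm (1)]
\item satisfies the \textcolor{blue}{Auslander condition} if $\pdim I^n(A_A)\le n$ for all $n\ge0$;
\item is \textcolor{blue}{Auslander-Gorenstein} if, in addition, $\idim A_A<\infty$;
\item has a \textcolor{blue}{well-defined Auslander-Reiten map} if each indecomposable injective module $I$ has finite projective dimension and an indecomposable last term. The map $\textcolor{blue}{\psi_A}$ then sends the isomorphism class of $I$ to that of its last term.
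\end{enumerate}
\end{definition}

The \textcolor{blue}{grade} of a module $S$ is $\grade S=\inf\{n\mid\Ext^n_A(S,A)\neq0\}$. Left multiplication on $A$ makes $\Ext_A^n(S,A)$ a left $A$-module. For an idempotent $e$, its subspace $e\Ext^n_A(S,A)$ is $\Ext^n_A(S,eA)$.

\begin{definition}\label{def:attached}
Let $S$ be a simple module of finite grade $g$. An indecomposable projective module $P$ is \textcolor{blue}{attached} to $S$ if $P\cong eA$ for a primitive idempotent $e$ with
$$e\cdot\soc\Ext^g_A(S,A)\neq0.$$
\end{definition}

Such a $P$ always exists, because the socle is non-zero and $1$ is a sum of primitive idempotents.

\section{Main results for finite-dimensional algebras}

\subsection{Preparatory lemmas}\label{subsec:lemmas}
The first lemma needs no hypothesis on $A$.

\begin{lemma}\label{lem:AB}
Let $P$ be attached to a simple module $S$ of grade $g$. Let $M$ be a module of finite projective dimension $d$ whose last term has $P$ as a direct summand. Then $\Ext^{g-d}_A(S,M)\neq0$. In particular, $d\le g$.
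\end{lemma}

\begin{proof}
Write $P_i=P_i(M)$ and $P=eA$, and choose $0\neq\xi\in e\cdot\soc\Ext^g_A(S,A)$. Then $\xi$ lies in the direct summand $\Ext^g_A(S,P)$ of $\Ext^g_A(S,P_d)$. This settles the case $d=0$.

Let $d\ge1$. For $1\le i\le d$, we have an exact sequence
$$\Ext_A^{g-i}(S,\Omega^{d-i}M)\xrightarrow{\ \delta_i\ }\Ext_A^{g-i+1}(S,\Omega^{d-i+1}M)\xrightarrow{\ f_i\ }\Ext_A^{g-i+1}(S,P_{d-i}).$$
View $P_{d-1}$ as a direct summand of a free module. By minimality, the components $eA\to A$ of the map $P\to P_{d-1}$ are left multiplications by elements of $\rad A$. These annihilate the socle element $\xi$. So $f_1(\xi)=0$, and therefore $\Ext^{g-1}_A(S,\Omega^{d-1}M)\neq0$.

For $i\ge2$, the target of $f_i$ vanishes because $g-i+1<\grade S$, so $\delta_i$ is surjective. Hence $\Ext^{g-d}_A(S,M)$ maps onto $\Ext^{g-1}_A(S,\Omega^{d-1}M)$ and is non-zero.
\end{proof}

The second lemma provides modules with a prescribed last term.

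\begin{lemma}\label{lem:cosyzygy}
Assume that $A$ satisfies the Auslander condition. Let $P$ be indecomposable projective, and let $n\ge0$ be such that $\Sigma^nP\neq0$. Then $\Sigma^nP$ is indecomposable, its projective dimension is $n$, and its last term is isomorphic to $P$.
\end{lemma}

\begin{proof}
We may assume $n\ge1$. Since $\pdim I^i(P)\le i$, we have exact sequences
$$\Ext_A^{m+i}(\Sigma^iP,X)\longrightarrow\Ext_A^{m+i+1}(\Sigma^{i+1}P,X)\longrightarrow\Ext_A^{m+i+1}(I^i(P),X)=0$$
for all $m,i\ge0$ and all modules $X$. They compose to a $k$-linear surjection
$$\Ext^m_A(P,X)\longrightarrow\Ext^{m+n}_A(\Sigma^nP,X).$$
For $m=1$, this shows $\pdim\Sigma^nP\le n$. For $m=0$ and $X$ simple, it shows by \eqref{eq:minimal} that $X$ occurs in $\top P_n(\Sigma^nP)$ at most as often as in $\top P$. So $P_n(\Sigma^nP)$ is zero or isomorphic to $P$.

Let $N$ be a non-zero direct summand of $\Sigma^nP$. The inclusion $N\to\Sigma^nP$ does not lift to $I^{n-1}(P)$, since the image of a lift would meet the essential submodule $\Sigma^{n-1}P$ trivially. Hence
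$$\Ext^n_A(N,P)\cong\Ext^1_A(N,\Sigma^{n-1}P)\neq0,$$
and so $P_n(N)\neq0$. It follows that $P_n(\Sigma^nP)\cong P$. As $P$ is indecomposable, it also follows that $\Sigma^nP$ is not a direct sum of two non-zero modules.
\end{proof}

\subsection{The main result}\label{subsec:main}

\begin{theorem}\label{thm:main}
Let $A$ be a finite-dimensional algebra, for instance a monomial algebra. The following are equivalent:
\begin{enumerate}[\rm (i)]
\item $A$ is Auslander-Gorenstein.
\item The Auslander-Reiten map $\psi_A$ is well-defined and bijective.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). For an indecomposable projective $P$, the module $\varphi(P)=\Sigma^{\idim P}P$ is non-zero and injective. By Lemma \ref{lem:cosyzygy}, it is indecomposable and of finite projective dimension, with last term $P$. So $\varphi$ is an injective map between two finite sets of isomorphism classes of the same size, and is therefore bijective. Thus $\psi_A$ is well-defined and equal to $\varphi^{-1}$.

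Assume (ii), and let $S$ be simple. Its grade $g$ is finite. Otherwise $\Ext^*_A(S,-)$ would vanish on projectives, hence on all modules of finite projective dimension, whereas $\Hom_A(S,I(S))\neq0$. Choose $P$ attached to $S$, write $P\cong\psi_A(I)$, and put $d=\pdim I$. Lemma \ref{lem:AB} gives $\Ext^{g-d}_A(S,I)\neq0$. As $I$ is indecomposable injective, this forces $d=g$ and $I\cong I(S)$. So for every simple module $S$,
\begin{equation}\label{eq:key}
\pdim I(S)=\grade S,\qquad\text{and}\qquad \psi_A(I(S))\text{ is attached to }S.
\end{equation}

If $I(S)$ is a direct summand of $I^n(A_A)$, then $\Ext^n_A(S,A)\neq0$ by \eqref{eq:minimal}, so $\pdim I(S)=\grade S\le n$. This is the Auslander condition.

Finally, let $P$ be any indecomposable projective. By \eqref{eq:key} and the surjectivity of $\psi_A$, it is attached to some simple module $S$. If $\Sigma^nP\neq0$, then $\Sigma^nP$ has projective dimension $n$ and last term $P$ by Lemma \ref{lem:cosyzygy}. So $n\le\grade S$ by Lemma \ref{lem:AB}. Hence $\idim P\le\grade S<\infty$, and $\idim A_A<\infty$.
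\end{proof}

\begin{remark}\label{rmk:credit}
Several ingredients have precedents besides those named in the introduction.
\begin{enumerate}[\rm (1)]
\item In \cite[Lemma 7.3]{K25}, a path killed by all arrows from the left is used to produce a projective module outside the image of $\psi_A$. Lemma \ref{lem:AB} can be read as a version of that argument in all cohomological degrees.
\item For $n=\idim P$, Lemma \ref{lem:cosyzygy} is part of \cite[Proposition 5.4]{AR94}, and we claim no novelty for it. Deducing the finiteness of $\idim A_A$ from a bound on finite projective dimensions is also a classical idea, see \cite[Section 6]{AR91}.
\item The equality $\pdim I(S)=\grade S$ was identified as a criterion for the Auslander-Gorenstein property in \cite[Theorem 3.3]{KMT25}. The second half of \eqref{eq:key} corresponds to \cite[Theorem 3.12]{KMT25}.
\item Shen \cite{Sh26} proves a formula of Auslander-Buchsbaum type for algebras already known to be Auslander-Gorenstein. He also shows that it characterises them among the Iwanaga-Gorenstein Artin algebras.
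\end{enumerate}
\end{remark}

The proof also locates the failure of surjectivity. If $S$ has finite grade and $\pdim I(S)\neq\grade S$, then no projective attached to $S$ occurs in the last term of an indecomposable injective.

\begin{example}
Let $A$ be given by the quiver $1\xrightarrow{a}2\xrightarrow{b}3\xrightarrow{c}4$ with the relation $abc=0$. Denote the simple, indecomposable projective and indecomposable injective modules at a vertex $x$ by $S_x$, $P(x)$ and $I(x)$. Then $P(1)\cong I(3)$ and $P(2)\cong I(4)$, and the other two projectives have the minimal injective resolutions
\begin{gather*}
0\longrightarrow P(3)\longrightarrow I(4)\longrightarrow I(2)\longrightarrow I(1)\longrightarrow0,\\
0\longrightarrow P(4)\longrightarrow I(4)\longrightarrow I(3)\longrightarrow I(1)\longrightarrow0.
\end{gather*}
So $S_2$ has grade $1$, and $P(3)$ is attached to it. As $\pdim I(2)=2$, the module $P(3)$ cannot lie in the image of $\psi_A$. Indeed, both $I(1)$ and $I(2)$ have last term $P(4)$.
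\end{example}

\subsection{Symmetry and the grade bijection}\label{subsec:cons}
For Auslander-Gorenstein algebras, the symmetry statements of \cite{FGR75} and \cite{AR94} now follow from the theorem.

\begin{corollary}
If $A$ is Auslander-Gorenstein, then so is $A^{op}$. Moreover, $\idim\psi_A(I)=\pdim I$ for every indecomposable injective $I$, and $\idim A_A=\idim{}_AA$.
\end{corollary}

\begin{proof}
The duality $D$ turns the bijection $\varphi$ from the proof of Theorem \ref{thm:main} into the Auslander-Reiten map of $A^{op}$. So $A^{op}$ is Auslander-Gorenstein by the theorem. Lemma \ref{lem:cosyzygy} gives $\pdim\varphi(P)=\idim P$. Taking the maximum over all $P$ yields $\idim{}_AA=\pdim D({}_AA)=\idim A_A$.
\end{proof}

The projectives attached to a simple module $S$ of grade $g$ are the projective covers of the simple summands of $\top D\Ext^g_A(S,A)$. This is the module that defines Iyama's grade bijection \cite{I03}. The next statement therefore recovers a further result of \cite[Theorem 2.1]{KKMM26}: an Iwanaga-Gorenstein algebra with a well-defined grade bijection is Auslander-Gorenstein.

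\begin{corollary}
The algebra $A$ is Auslander-Gorenstein if and only if $\idim{}_AA<\infty$ and every indecomposable projective module is attached to some simple module.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:main} and \eqref{eq:key}. For the converse, let $I$ be indecomposable injective. It has finite projective dimension, and any indecomposable summand of its last term is attached to some simple module $S$. Lemma \ref{lem:AB} gives $I\cong I(S)$ and $\pdim I=\grade S$. Thus $\pdim I(S)=\grade S$ for every simple $S$, and we conclude as in the last two paragraphs of the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
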